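\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}[section]
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\barS}{{\overline{S}}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof that SLOPE is Adaptive and Asymptotically Minimax}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Su and Cand\`es proved that under a Gaussian design, SLOPE with slightly inflated Benjamini--Hochberg weights estimates any $k$-sparse vector in $\R^p$ with squared error at most $(1+3\epsilon)\,2\sigma^2k\log(p/k)$, with probability tending to one and without knowing $k$. We prove this in under two pages. The starting point is an exact formula: when $k$ signals are infinitely strong, the Benjamini--Hochberg procedure at level $q$ makes no false discovery with probability $(1-q)(1-qk/p)^{p-k-1}$. Gaussian concentration turns this number into a single inequality, which controls both the noise and the cone containing the estimation error. We use no oracle estimator, no localization of the support and no estimates for Gaussian order statistics. The bound is nonasymptotic, and it relaxes the assumption $(k\log p)/n\to0$ to $k\log(p/k)/n\to0$. Short proofs of the theorem for orthogonal designs and of the matching lower bound are included.
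\end{abstract}

\section{Introduction}

The Benjamini--Hochberg (BH) procedure \cite{BH} tests $p$ normal means by comparing the $i$th largest standardized observation, in magnitude, with
\begin{equation}\label{eq:mu}
\mu_i=\Phi^{-1}\bigl(1-iq/(2p)\bigr),\qquad i=1,\dots,p,
\end{equation}
where $q\in(0,1)$ is the nominal false discovery rate. These critical values were designed for testing, yet they also suit estimation. Abramovich, Benjamini, Donoho and Johnstone \cite{ABDJ} showed that thresholding at the BH cutoff is asymptotically minimax for sparse means, and Su and Cand\`es \cite{SC} established a counterpart in linear regression. Both proofs are long. The purpose of this paper is to show that the second result follows quickly from one elementary property of the BH procedure as a test.

\subsection{SLOPE}

We observe $y=X\beta+z$, where $X\in\R^{n\times p}$ and $z\sim\cN(0,\sigma^2I_n)$ is independent of $X$. Given weights $\lambda_1\ge\dots\ge\lambda_p>0$, a SLOPE estimate \cite{slope} is any
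\begin{equation}\label{eq:slope}
\hb\in\operatorname*{argmin}_{b\in\R^p}\ \frac12\|y-Xb\|^2+\sum_{i=1}^p\lambda_i|b|_{(i)},
\end{equation}
where $|b|_{(1)}\ge\dots\ge|b|_{(p)}$ are the sorted magnitudes of the entries of $b$. Our bounds hold for all minimizers at once. The three theorems below are numbered as in \cite{SC}.

\subsection{Orthogonal designs}

When the columns of $X$ are orthonormal, the BH values can be used as they are.

\begin{theorem}\label{thm:orth}
Fix $0<q<1$, and let $X'X=I_p$ and $\lambda=\sigma\mu$. If $k/p\to0$, then
\[
\sup_{\|\beta\|_0\le k}\E\|\hb-\beta\|^2=(1+o(1))\,2\sigma^2k\log(p/k).
\]
\end{theorem}

\subsection{Random designs}

The design is called Gaussian if its entries are i.i.d.\ $\cN(0,1/n)$. Our main object is the following theorem.

\begin{theorem}\label{thm:main}
Fix $0<q<1$ and $0<\epsilon<1$. Let $X$ be Gaussian and $\lambda=\sigma(1+\epsilon)\mu$. If $k/p\to0$ and $k\log(p/k)/n\to0$, then
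\[
\sup_{\|\beta\|_0\le k}\P\left(\frac{\max\{\|\hb-\beta\|^2,\ \|X\hb-X\beta\|^2\}}{2\sigma^2k\log(p/k)}>1+3\epsilon\right)\longrightarrow0 .
\]
\end{theorem}

This contains Theorem 1.2 and Corollary 1.4 of \cite{SC}, which assume the stronger condition $(k\log p)/n\to0$. We deduce it from a finite-sample bound, Theorem \ref{thm:finite}. The constant $2$ cannot be lowered by any estimator.

\begin{theorem}\label{thm:lower}
Suppose $k/p\to0$, and let $X$ be either orthogonal, or Gaussian with $n\to\infty$. For every $\epsilon>0$,
\[
\inf_{\hb}\sup_{\|\beta\|_0\le k}\P\left(\frac{\|\hb-\beta\|^2}{2\sigma^2k\log(p/k)}>1-\epsilon\right)\longrightarrow1,
\]
where the infimum is over all measurable functions of $(X,y)$.
\end{theorem}

\subsection{Back to multiple testing}

Here is the idea. Suppose that $k$ means are infinite and the other $p-k$ vanish. The signals then occupy the first $k$ ranks, and BH makes no false discovery exactly when the $j$th largest null statistic stays below $\mu_{k+j}$ for every $j$. For large $k$ this is a rare event. However, its probability can be computed, and it is at least $(1-q)e^{-qk}$.

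By concentration of measure, a standard Gaussian vector typically lies within distance $O(\sqrt k)$ of any set of probability $e^{-O(k)}$. Hence, after a perturbation of length $O(\sqrt k)$, the noise is dominated rank by rank by the BH values. Such a perturbation is negligible next to the target error $\sqrt{2k\log(p/k)}$. We can therefore argue as if there were no false discoveries, without ever counting them.

\subsection{Organization and notation}

Section \ref{sec:other} reviews other approaches. Sections \ref{sec:orth}, \ref{sec:gauss} and \ref{sec:lower} prove the three theorems in turn. \emph{The complete proof of Theorem \ref{thm:main} consists of Sections \ref{sec:prelim}, \ref{sec:finite} and \ref{sec:proofmain}.} It quotes two general inequalities for Gaussian variables, those of Borell and Gordon, and nothing from the literature on SLOPE. An optional appendix shows that Gordon's inequality can be replaced by the singular value bound already used in \cite{SC}.

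Throughout, $1\le k<p$ and $\|\cdot\|$ is the Euclidean norm. By scaling, we take $\sigma=1$.

\section{Other approaches}\label{sec:other}

\subsection{The original proof}

The argument of \cite{SC} compares SLOPE with an oracle estimator obtained by one proximal step from $\beta$. It analyzes that estimator through moment and tail estimates for Gaussian order statistics. It then builds a random set of indices and shows, by duality, majorization and a random walk argument, that this set contains the supports of both estimators. None of these steps is needed below. In particular, Lemma \ref{lm:noise} takes the place of the four lemmas on order statistics in \cite{SC} (Lemmas A.3, A.4, A.9 and A.10 of the arXiv version).

\subsection{Restricted eigenvalue arguments}

A different route is to show that the error lies in a cone on which $X$ is well conditioned, as Bickel, Ritov and Tsybakov \cite{BRT} did for the Lasso. Bellec, Lecu\'e and Tsybakov \cite{BLT} developed it for SLOPE, and our deterministic step follows their scheme; see also \cite{LM}. Their results cover general designs. They use weights $A\sqrt{\log(2p/i)}$ with $A>4+\sqrt2$, and so give the optimal rate but not the constant.

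The closest later work known to us is that of Feng and Zhang \cite{FZ}, who reach sharp constants within a general theory of sorted concave penalties. Their requirement for Gaussian noise is $\lambda_i\ge A_0\sqrt{2\log(p/(\alpha i))}$ with $A_0>1>\alpha$. The weights in Theorem \ref{thm:main} need not meet it: for $q=1/2$ and $i=p/100$ we have $\mu_i\approx2.81$, while $\sqrt{2\log(p/i)}\approx3.03$. Sharp constants for the Lasso tuned with knowledge of $k$ appear in \cite{Bellec,GGWM}. The second of these papers also works under $k\log(p/k)/n\to0$.

\subsection{Borrowed ideas}

The distance from a Gaussian vector to a subdifferential is a standard means of bounding Gaussian widths \cite{Stojnic,CRPW} and denoising risks \cite{OH}. For SLOPE it appears in \cite{WWM}, in the regime where $k$, $n$ and $p$ are proportional. Upgrading a bound of probability $1/2$ by concentration is a device of \cite{BLT,BT}. Lemma \ref{lm:dempster} is Dempster's formula \cite{Dempster}, whose case $a=0$ is the identity of Daniels \cite{Daniels} and Simes \cite{Simes}. Such formulas are familiar in multiple testing \cite{FR}.

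Our contribution is to apply concentration to the exponentially rare event that BH makes no false discovery, and to use the resulting bound for both the noise and the design. We have not seen this step elsewhere.

\section{Orthogonal designs}\label{sec:orth}

\subsection{Preliminaries}\label{sec:prelim}

The lemmas of this subsection serve for both types of design. Fix $\beta$ with $\|\beta\|_0\le k$. After relabeling the columns of $X$, we may assume that $|\beta_1|\ge\dots\ge|\beta_k|$ and that $\beta$ vanishes outside $S=\{1,\dots,k\}$. Write $\barS$ for the complement of $S$, and set
\[
N(h)=\sum_{j=1}^{p-k}\mu_{k+j}\,|h_\barS|_{(j)},\qquad
M=\Bigl(\sum_{i=1}^k\mu_i^2\Bigr)^{1/2},\qquad
d=\sqrt k+\sqrt{2qk+2\log\tfrac1{1-q}} .
\]
The tail bound $\P(|\cN(0,1)|>t)\le e^{-t^2/2}$ gives $\mu_i^2\le2\log(p/(qi))$. Since $k!\ge(k/e)^k$, for fixed $q$ and $k/p\to0$ we obtain
\begin{equation}\label{eq:sizes}
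M^2\le2k\log\frac{ep}{qk}=(1+o(1))\,2k\log(p/k),\qquad d^2=O(k)=o\bigl(k\log(p/k)\bigr).
\end{equation}

\begin{fact}[Borell's inequality; {\cite[Theorem 5.6]{BLM}}]\label{fc:borell}
Let $\zeta$ be a standard Gaussian vector and $f$ a $1$-Lipschitz function. For $t\ge0$, each of the events $\{f(\zeta)\ge\E f(\zeta)+t\}$ and $\{f(\zeta)\le\E f(\zeta)-t\}$ has probability at most $e^{-t^2/2}$.
\end{fact}

\begin{lemma}\label{lm:dempster}
Let $U_{(1)}\le\dots\le U_{(m)}$ be the order statistics of $m$ independent uniform variables on $[0,1]$. If $a,b\ge0$ and $a+bm<1$, then
\[
\P\bigl(U_{(j)}\ge a+bj\text{ for all }j\le m\bigr)=(1-a-bm)(1-a)^{m-1}.
\]
\end{lemma}

\begin{proof}
We use induction, the case $m=1$ being clear. The maximum $U_{(m)}$ has density $mu^{m-1}$, and given $U_{(m)}=u$ the other points are independent and uniform on $[0,u]$. By the induction hypothesis with $a/u$ and $b/u$, the probability equals
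\[
\int_{a+bm}^1 m\bigl(u-a-b(m-1)\bigr)(u-a)^{m-2}\,du=\Bigl[(u-a-bm)(u-a)^{m-1}\Bigr]_{u=a+bm}^{u=1}.\qedhere
\]
\end{proof}

The next lemma is the key to the paper.

\begin{lemma}\label{lm:noise}
There is a $1$-Lipschitz function $D:\R^p\to[0,\infty)$ such that
\begin{equation}\label{eq:noise}
\langle x,h\rangle\le N(h)+D(x)\|h\|\qquad\text{for all }x,h\in\R^p,
\end{equation}
and $\E D(\zeta)\le d$ for $\zeta\sim\cN(0,I_p)$.
\end{lemma}

\begin{proof}
Let $K=\{w\in\R^{p-k}:|w|_{(j)}\le\mu_{k+j}\text{ for all }j\}$, and let $D(x)$ be the distance from $x$ to the compact set $\{v:v_S=0,\ v_\barS\in K\}$. Every $v$ in this set satisfies $\langle v,h\rangle\le N(h)$, by the rearrangement inequality. Taking $v$ nearest to $x$ and applying Cauchy--Schwarz to $\langle x-v,h\rangle$ gives \eqref{eq:noise}.

The $p$-values $2\Phi(-|\zeta_i|)$, $i\in\barS$, are independent and uniform. Moreover, $\zeta_\barS\in K$ if and only if the $j$th smallest of them is at least $q(k+j)/p$ for every $j$. Lemma \ref{lm:dempster} with $m=p-k$, $a=qk/p$ and $b=q/p$ gives
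\[
\P(\zeta_\barS\in K)=(1-q)(1-qk/p)^{p-k-1}\ge(1-q)e^{-qk},
\]
where we used $(1-qk/p)^{-1}=1+qk/(p-qk)\le e^{qk/(p-k)}$.

Now let $r=\E\dist(\zeta_\barS,K)$. On the event $\{\zeta_\barS\in K\}$, this distance falls below its mean by $r$. Fact \ref{fc:borell} therefore yields $(1-q)e^{-qk}\le e^{-r^2/2}$, that is, $r^2\le2qk+2\log\frac1{1-q}$. Finally, $\E D(\zeta)\le\E\|\zeta_S\|+r\le\sqrt k+r\le d$.
\end{proof}

\begin{lemma}\label{lm:basic}
Let $\lambda=(1+\epsilon)\mu$ with $\epsilon\ge0$. For any design and any solution of \eqref{eq:slope}, the error $h=\hb-\beta$ obeys
\[
\|Xh\|^2+(1+\epsilon)N(h)\le\langle X'z,h\rangle+(1+\epsilon)M\|h\| .
\]
\end{lemma}

\begin{proof}
Put $J(b)=\sum_i\mu_i|b|_{(i)}$. This is the maximum of $\sum_i\mu_i|b_{\pi(i)}|$ over permutations $\pi$, so $J$ is convex. By optimality, $X'(y-X\hb)=X'(z-Xh)$ is a subgradient of $(1+\epsilon)J$ at $\hb$. Hence
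\[
(1+\epsilon)\bigl(J(\hb)-J(\beta)\bigr)\le\langle X'(z-Xh),h\rangle=\langle X'z,h\rangle-\|Xh\|^2 .
\]
On the other hand, choosing the permutation that fixes each index in $S$ and sorts the remaining coordinates of $\hb$ shows that
\[
J(\hb)\ge\sum_{i\le k}\mu_i|\beta_i+h_i|+N(h)\ge J(\beta)-M\|h\|+N(h).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:orth}}

Here $\zeta=X'z\sim\cN(0,I_p)$, $\|Xh\|=\|h\|$ and $\epsilon=0$. When we combine Lemmas \ref{lm:noise} and \ref{lm:basic}, the terms $N(h)$ cancel and leave $\|h\|\le M+D(\zeta)$. By Fact \ref{fc:borell}, $\E(D(\zeta)-d)_+^2\le\int_0^\infty2te^{-t^2/2}\,dt=2$. Therefore
\[
\E\|\hb-\beta\|^2\le\bigl(M+d+\sqrt2\bigr)^2,
\]
and \eqref{eq:sizes} gives the upper bound. The reverse inequality follows from Theorem \ref{thm:lower} and Markov's inequality.\qed

\section{Gaussian random designs}\label{sec:gauss}

\subsection{Architecture of the proof}

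The only new issue is to pass from $\|Xh\|$ to $\|h\|$. We use Lemma \ref{lm:noise} twice.
\begin{enumerate}
\item Applied to $X'z$, it shows that the inflated penalty absorbs the noise with $\epsilon N(h)/2$ to spare. This confines $h$ to a deterministic cone.
\item Applied to a standard Gaussian vector, it shows that this cone has Gaussian width $o(\sqrt n)$. Thus $X$ shortens vectors in the cone by a factor of at worst $1-o(1)$.
\end{enumerate}

\subsection{A finite-sample bound}\label{sec:finite}

\begin{fact}[Gordon's inequality; {\cite[Corollary 1.2]{Gordon}, \cite[Theorem 3.2]{CRPW}}]\label{fc:gordon}
Let $G\in\R^{n\times p}$ have i.i.d.\ $\cN(0,1)$ entries, and let $T$ be a nonempty closed subset of the unit sphere of $\R^p$. Put $w(T)=\E\max_{u\in T}\langle\zeta,u\rangle$ with $\zeta\sim\cN(0,I_p)$. Then
\[
\E\min_{u\in T}\|Gu\|\ge\E\|\cN(0,I_n)\|-w(T)\ge\sqrt n-1-w(T).
\]
\end{fact}

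\begin{theorem}\label{thm:finite}
Let $X$ be Gaussian, $\|\beta\|_0\le k$ and $\lambda=(1+\epsilon)\mu$, with $0<q<1$ and $0<\epsilon\le1$. For $t>0$, set
\[
R=(1+\epsilon)(M+d+t),\qquad\kappa=1-\frac{4R}{\epsilon\sqrt n}.
\]
If $\kappa>0$, then with probability at least $1-3e^{-t^2/2}$,
\[
\|\hb-\beta\|\le R/\kappa^2\qquad\text{and}\qquad\|X\hb-X\beta\|\le R/\kappa .
\]
\end{theorem}

\begin{proof}
Conditioning on $z$ shows that $\zeta=\sqrt n\,X'z/\|z\|$ is $\cN(0,I_p)$. Let
\[
T=\{u\in\R^p:\|u\|=1,\ N(u)\le2R/\epsilon\},
\]
a deterministic closed set that contains the first coordinate vector. Lemma \ref{lm:noise} gives $w(T)\le2R/\epsilon+d$. Since $d\ge1$, it follows that $1+w(T)+t\le4R/\epsilon$. Note also that $\kappa>0$ implies $t\le\epsilon\sqrt n/2$.

The three quantities $\|z\|$, $D(\zeta)$ and $\min_{u\in T}\|\sqrt n\,Xu\|$ are $1$-Lipschitz functions of $z$, $\zeta$ and $\sqrt n\,X$, respectively. Their means are controlled by $\E\|z\|\le\sqrt n$, Lemma \ref{lm:noise} and Fact \ref{fc:gordon}. By Fact \ref{fc:borell}, each of the inequalities
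\begin{equation}\label{eq:events}
\|z\|\le(1+\epsilon/2)\sqrt n,\qquad D(\zeta)\le d+t,\qquad\min_{u\in T}\|Xu\|\ge\kappa
\end{equation}
fails with probability at most $e^{-t^2/2}$.

Suppose that all three hold, and let $h=\hb-\beta$. The first two and \eqref{eq:noise} give $\langle X'z,h\rangle\le(1+\epsilon/2)\bigl(N(h)+(d+t)\|h\|\bigr)$. Substituting in Lemma \ref{lm:basic}, we get
\[
\|Xh\|^2+\frac\epsilon2N(h)\le R\|h\| .
\]
If $h\ne0$, this shows that $h/\|h\|\in T$. Consequently $\kappa^2\|h\|^2\le\|Xh\|^2\le R\|h\|$, and both bounds follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Take $t=(k\log(p/k))^{1/4}$, which tends to infinity. By \eqref{eq:sizes},
\[
R^2\le(1+o(1))(1+\epsilon)^2\,2k\log(p/k)=o(n),
\]
so $\kappa\to1$. None of $t$, $R$ and $\kappa$ depends on $\beta$. Since $(1+\epsilon)^2<1+3\epsilon$ for $0<\epsilon<1$, the result follows from Theorem \ref{thm:finite}.\qed

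\section{Lower bounds}\label{sec:lower}

We now prove Theorem \ref{thm:lower}, treating both designs together. As in \cite{BNST,Ndaoud}, the bound comes from the impossibility of selecting variables below the critical signal strength. We show this by removing one signal coordinate and changing measure.

Fix $0<\delta<1$, and put $L=\log(p/k)$ and $\tau^2=2(1-\delta)L$. In this section, $S$ is a uniformly random $k$-subset of $\{1,\dots,p\}$ and $I$ is a uniformly random element of $S$, with $(S,I)$ independent of $(X,z)$. Let $\beta=\tau1_S$, and write $\P$ for the joint law of $(S,I,X,y)$.

Given an estimator $\hb$, let $B=\{i:\hb_i>\delta\tau\}$ if this set has at most $(1+\delta^{-2})k$ elements, and let $B=\emptyset$ otherwise. Then
\begin{equation}\label{eq:hamming}
\|\hb-\beta\|^2\ge(1-\delta)^2\tau^2\bigl(k-|B\cap S|\bigr).
\end{equation}
Indeed, in the first case each index in $S\setminus B$ contributes at least $(1-\delta)^2\tau^2$ to the loss. In the second, more than $k/\delta^2$ indices outside $S$ contribute at least $\delta^2\tau^2$ each.

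Let $\Q$ be the law obtained by generating $y=X\beta-\tau X_I+z$ instead, where $X_I$ is the $I$th column of $X$. Under $\Q$, given $(S\setminus\{I\},X,y)$, the index $I$ is uniform among $p-k+1$ possibilities. Hence $\Q(I\in B)\le(1+\delta^{-2})k/(p-k)$. Under $\P$, since $\|X_I\|\to1$ in probability,
\[
\log\frac{d\P}{d\Q}=\tau X_I'z+\frac{\tau^2}2\|X_I\|^2=\bigl(1-\delta+o_\P(1)\bigr)L .
\]
Splitting according to whether this exceeds $(1-\delta/2)L$, we obtain
\[
\frac{\E|B\cap S|}k=\P(I\in B)\le o(1)+(p/k)^{1-\delta/2}\,\frac{(1+\delta^{-2})k}{p-k}\longrightarrow0
\]
uniformly over estimators. By Markov's inequality, $|B\cap S|<\delta k$ with probability tending to one, and then \eqref{eq:hamming} gives $\|\hb-\beta\|^2>(1-\delta)^4\,2kL$. A supremum over $\beta$ is at least an average over the prior, so it remains only to choose $\delta$ with $(1-\delta)^4\ge1-\epsilon$.\qed

\section{Discussion}

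Because Theorem \ref{thm:finite} is explicit, the tuning parameters may vary with the dimension. Suppose that $k/p\to0$ and
\[
\epsilon\to0,\qquad\frac{k\log(p/k)}{\epsilon^2n}\to0,\qquad\log\frac1q=o\bigl(\log(p/k)\bigr),\qquad\log\frac1{1-q}=o\bigl(k\log(p/k)\bigr).
\]
Then \eqref{eq:sizes} still holds, and Section \ref{sec:proofmain} bounds the squared error by $(1+o(1))\,2\sigma^2k\log(p/k)$ with probability tending to one. This matches Theorem \ref{thm:lower} exactly.

The proof is short partly because it ignores the support of $\hb$. For the same reason, it does not recover the bound on the number of false discoveries that \cite{SC} obtains as a by-product. It would be interesting to know whether Lemma \ref{lm:dempster} also leads to a short proof of that bound.

\appendix
\section{Doing without Gordon's inequality}

Nothing above depends on this appendix. Fact \ref{fc:gordon} was used only for the third inequality in \eqref{eq:events}. For Theorem \ref{thm:main}, it is enough that this inequality hold with probability tending to one for each fixed $\kappa<1$. We derive this from the following bound \cite[Theorem II.13]{DS}: if $G\in\R^{n\times j}$ has i.i.d.\ $\cN(0,1)$ entries, then with probability at least $1-2e^{-s^2/2}$,
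\[
\bigl|\|Gv\|-\sqrt n\,\|v\|\bigr|\le(\sqrt j+s)\|v\|\qquad\text{for all }v\in\R^j .
\]
The argument is the usual splitting of a vector into a sparse head and a tail. We expand the tail in sign vectors, which are the atoms of the sorted $\ell_1$ norm \cite{ZF}.

Let $\rho_j=j\log(ep/j)$, which increases with $j$ and satisfies $\binom pj\le e^{\rho_j}$ and $\rho_j\ge\max\{j,\log p\}$. Take $s=2\sqrt{\rho_j}$ and a union bound over all supports. Outside an event of probability at most $2\sum_je^{-\rho_j}=O(p^{-1/2})$,
\begin{equation}\label{eq:rip}
\bigl|\|Xv\|-\|v\|\bigr|\le3\sqrt{\rho_j/n}\,\|v\|\qquad\text{for all $j\le p$ and all $j$-sparse $v$.}
\end{equation}

Let $t$ and $R$ be as in Section \ref{sec:proofmain}, and let $u\in T$. Since $|u|_{(k+j)}\le|u_\barS|_{(j)}$, we have $J(u)\le M+N(u)\le C\sqrt{\rho_k}$ for a constant $C$ depending only on $q$ and $\epsilon$. Write $u=\sum_ja_js_j$, where $a_j=|u|_{(j)}-|u|_{(j+1)}$ with $|u|_{(p+1)}=0$, and $s_j$ carries the signs of the $j$ largest entries of $u$ and is zero elsewhere.

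The ratio $\Phi^{-1}(1-qx/2)/\sqrt{\log(e/x)}$ is continuous and positive on $(0,1]$ and tends to $\sqrt2$ as $x\to0$. It is therefore at least some $c=c(q)>0$, whence
\[
J(u)=\sum_ja_j(\mu_1+\dots+\mu_j)\ge\sum_ja_j\,j\mu_j\ge c\sum_ja_j\sqrt{j\rho_j}.
\]

Fix an integer $A\ge1$ and put $m=Ak$. Then $\rho_m/\rho_k\to A$, and eventually $m\le p$ and $\rho_m\le n$. For $j\ge m$, \eqref{eq:rip} gives $\|s_j\|+\|Xs_j\|\le5\sqrt{j\rho_j/\rho_m}$. The head $\sum_{j<m}a_js_j$ is $m$-sparse and has norm at most one. Applying \eqref{eq:rip} to it and using the triangle inequality, we find
\[
\|Xu\|\ge1-3\sqrt{\rho_m/n}-\sum_{j\ge m}a_j\bigl(\|s_j\|+\|Xs_j\|\bigr)\ge1-\frac{5C}{c\sqrt A}-o(1)
\]
uniformly over $u\in T$. For $A$ large enough, the right-hand side eventually exceeds $\kappa$.\qed

\end{document}
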